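\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Jet schemes of quasi-ordinary hypersurfaces\\ and equisingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an irreducible quasi-ordinary hypersurface of any dimension, we list the irreducible components of all the jet schemes and compute the dimension of these schemes at every point, in terms of the characteristic exponents. This solves the embedded Nash problem for these germs. From the components we obtain a complete invariant of the embedded topological type. The method also applies to reducible quasi-ordinary hypersurfaces and to Newton non-degenerate hypersurfaces.
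\end{abstract}

\section{Introduction}

The $m$-th jet scheme $Z_m$ of a complex variety $Z$ parametrizes the morphisms $\operatorname{Spec}\C[t]/(t^{m+1})\to Z$. Nash \cite{N} related families of arcs to resolutions of singularities. Musta\c t\u a \cite{Mu} showed that a local complete intersection has rational singularities exactly when all its jet schemes are irreducible. Ein, Lazarsfeld and Musta\c t\u a \cite{ELM} showed that the components of the contact loci of a hypersurface come from divisorial valuations, and asked which valuations occur. This is the embedded Nash problem \cite{B}.

For a plane branch, Mourtada \cite{Mo} found the components of the jet schemes and proved that they encode the topological type. The embedded Nash problem for branches is solved in terms of the resolution graph in \cite{B}. The natural analogues of branches in higher dimension are the quasi-ordinary hypersurfaces, which are the local models of Jung's method of resolution. Cobo and Mourtada \cite{CM} treated irreducible quasi-ordinary surfaces, as a step towards the general case. We know of no corresponding result in dimension at least three. In this paper we treat every dimension.

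Let $Z=\{f(x_1,\dots,x_d,y)=0\}$ be irreducible and quasi-ordinary. Let $\lambda_1,\dots,\lambda_g$ be its characteristic exponents and $e_0>\dots>e_g=1$ the associated degrees, both recalled in section 3. For $\nu\in\N^d$ put $|\nu|=\sum\nu_i$ and
$$\mu_j=\frac1{e_j}\sum_{k\le j}(e_{k-1}-e_k)\lambda_k,\qquad T_j(\nu)=e_j\pa{\nu}{\lambda_j+\mu_j},$$
with $\lambda_0=\mu_0=0$ and $T_{g+1}=\infty$. Given an integer $K\ge1$, let $j$ be the index with $T_j(\nu)<K\le T_{j+1}(\nu)$. We call $\nu$ \emph{$K$-admissible} if $\pa\nu{\lambda_1},\dots,\pa\nu{\lambda_j}$ are integers, and we then set
$$\kappa(\nu,K)=|\nu|+\Big\lceil\frac K{e_j}\Big\rceil-\pa\nu{\mu_j}.$$
Theorem \ref{main} says that, for the jets through the origin and $M=m+1$:
\begin{itemize}
\item the codimension of the jet scheme at a jet $\gamma$ is the least value of $\kappa(\nu,M)$ over the $M$-admissible $\nu$ with $(1,\dots,1)\le\nu\le\ord x(\gamma)$;
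\item the irreducible components are the closures of the sets $\{\ord x=\nu\}$, for those $M$-admissible $\nu$ that achieve this minimum among the vectors below them.
\end{itemize}
The same holds for all of $Z_m$ and for the jets through the singular locus. Corollary \ref{nash} deduces the solution of the embedded Nash problem. Theorem \ref{top} extracts from the components numerical data, defined without coordinates, which are equivalent to the embedded topological type.

The stratification by $\ord x$ and the comparison of $f$ with its semi-roots come from \cite{Mo,CM}. Related stratifications are used to compute motivic zeta functions in \cite{ACLM}. The hard part of the problem is to show that a stratum lies in the closure of the others. We do this without deforming any arc. Proposition \ref{eq} shows that the closed set $\{\ord x\ge\nu,\ \ord f\ge M\}$ can be defined by exactly $\kappa(\nu,M)$ equations. By Krull's theorem, a stratum of larger codimension inside it cannot be a component. Counting equations is a familiar tool for jets of complete intersections \cite{Mu}; here it turns out to be sharp at every jet. The argument does not say \emph{which} components contain a given non-maximal stratum. For this reason the invariant of theorem \ref{top} uses local dimensions, and differs from the weighted graph of \cite{CM}.

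Section 2 fixes the notation for jets and states the dimension argument. Section 3 concerns characteristic exponents. Section 4 contains the main theorems. Section 5 treats reducible quasi-ordinary hypersurfaces and Newton non-degenerate hypersurfaces. For the latter, the case of plane curves is the subject of \cite{ALMM}.

\section{Jet schemes}

Let $\Omega\subset\C^N$ be open and $Z=\{f=0\}\subset\Omega$. The $m$-jets of $\Omega$ form the manifold $\Omega_m=\Omega\times\C^{Nm}$. Throughout, $M=m+1$. The order of a function along an $m$-jet lies in $\{0,\dots,M\}$, the value $M$ meaning that the function vanishes modulo $t^M$. Thus
$$Z_m=\{\gamma\in\Omega_m:\ \ord f(\gamma)\ge M\}.$$
We write $\pi_{m,l}$ for the truncation maps and $Z_m^Y=\pi_{m,0}^{-1}(Y)$ for $Y\subset Z$. Only the underlying sets matter here, and codimensions are taken in $\Omega_m$. The codimension of a set at a point is the least codimension of an irreducible component through that point. Vectors are compared coordinatewise.

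\begin{lem}\label{krull}
Let $V$ be a closed analytic subset of a manifold. Assume that $V$ is a finite union of irreducible locally closed analytic sets $D_a$. Assume that for each $a$ there is a set $W_a$, with $D_a\subset W_a\subset V$, which is the common zero set of $\codim D_a$ holomorphic functions. Then for $p\in V$
$$\codim_pV=\min\{\codim D_a:\ p\in W_a\}.$$
The set $\overline{D_a}$ is a component of $V$ if and only if $D_a$ lies in no $W_b$ with $\codim D_b<\codim D_a$.
\end{lem}

\begin{proof}
If $p\in W_a$, Krull's theorem gives $\codim_pV\le\codim_pW_a\le\codim D_a$. Every component of $V$ through $p$ is some $\overline{D_a}$, and then $p\in W_a$. This proves the formula. Finally, $\overline{D_a}$ is a component if and only if $V$ has codimension $\codim D_a$ at a general point of $D_a$. Such a point lies in $W_b$ only when $D_a\subset W_b$.
\end{proof}

\section{Characteristic exponents of quasi-ordinary hypersurfaces}

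The references for this section are \cite{L} and \cite{G}. A Weierstrass polynomial $f\in\C\{x_1,\dots,x_d\}[y]$ of degree $n$ is \emph{quasi-ordinary} if its discriminant is a monomial times a unit. Assume that $f$ is irreducible. By the Abhyankar--Jung theorem it has a root $\zeta=\sum c_\alpha x^\alpha$ in $\C\{x^{1/n}\}$.

The \emph{characteristic exponents} $\lambda_1\le\dots\le\lambda_g$ are exponents of $\zeta$ with the following properties. Put $L_0=\Z^d$ and $L_j=L_{j-1}+\Z\lambda_j$. Then $n_j=[L_j:L_{j-1}]>1$ and $n=n_1\cdots n_g$. All exponents of $\zeta$ lie in $L_g$, and those outside $L_{j-1}$ are $\ge\lambda_j$. We set $e_j=n_{j+1}\cdots n_g$ and let $N_j\subset\Z^d$ be the lattice dual to $L_j$. The standard basis of $\Z^d$ is $\eps_1,\dots,\eps_d$.

Let $G$ be the group of characters of $L_g/L_0$, and $G_j$ the subgroup of those that are trivial on $L_j$. It has order $e_j$. The roots of $f$ are the series $\chi\zeta=\sum\chi(\alpha)c_\alpha x^\alpha$ with $\chi\in G$, and
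\begin{equation}\label{diff}
\chi\zeta-\zeta=x^{\lambda_j}\cdot\text{unit}\qquad\text{for }\chi\in G_{j-1}\setminus G_j.
\end{equation}
The truncations of $\zeta$ and the semi-roots of $f$ are
$$\zeta_k=\sum_{\alpha\in L_k}c_\alpha x^\alpha,\qquad f_k=\prod_{\chi\in G/G_k}(y-\chi\zeta_k)\in\C\{x\}[y].$$
So $f_g=f$, and $x^{\lambda_{k+1}}$ divides $\zeta-\zeta_k$ for $k<g$.

We fix a polydisc $U\subset\C^d$ over which these series converge and the units in (\ref{diff}) do not vanish. We take $\Omega=U\times\C$ and $Z=\{f=0\}$. The results below do not depend on $U$.

Call an index $i$ \emph{free} if $\lambda_{g,i}=0$, and \emph{simple} if $\lambda_{g-1,i}=0$ and $\lambda_{g,i}=1/n_g$. Let $P$ be the number of simple indices, and $I$ the set of indices that are neither free nor simple. Say that $f$ is \emph{normalized} if $\lambda_1$ is not of the form $\tau\eps_i$ with $\tau<1$.

\begin{theo}[Lipman, Gau]\label{LG}
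(i) The irreducible components of the singular locus of $Z$ are the sets $Z\cap\{x_i=0\}$ for $i\in I$, and the sets $Z\cap\{x_i=x_{i'}=0\}$ for distinct simple indices $i,i'$ \cite[Theorem 7.3]{L}.

(ii) Every irreducible quasi-ordinary hypersurface germ has a normalized equation. Two such germs have the same embedded topological type if and only if their normalized characteristic exponents agree up to a permutation of the coordinates \cite{G,L}.
\end{theo}

For $\nu\in\N^d$ and $s\ge0$ write $a_j=\pa\nu{\lambda_j}$, with $a_0=0$ and $a_{g+1}=\infty$, and define
$$\varphi(\nu,s)=s+\sum_{j=1}^g(e_{j-1}-e_j)\min(s,a_j).$$
This function is increasing and concave in $s$. It equals $e_j(s+\pa\nu{\mu_j})$ for $a_j\le s\le a_{j+1}$. Hence $T_j(\nu)=\varphi(\nu,a_j)$. Note that $T_j$ is a linear form with nonnegative coefficients, and that $\pa\nu{\mu_j}\in\Z$ for $\nu\in N_j$.

Consider an arc $(x(t),y(t))$ in $\Omega$ with $\ord x=\nu\in\N^d$. Write $x_i=t^{\nu_i}u_i^n$, where the $u_i\in\C[[t]]$ are units. For a fractional series $\xi$, let $\xi[u]\in\C[[t^{1/n}]]$ be the result of substituting $t^{\pa\nu\alpha}u^{n\alpha}$ for $x^\alpha$. The roots of $f(x(t),y)$ are the $(\chi\zeta)[u]$. They are also the $\zeta[u]$ for the various choices of $u$.

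\begin{lem}\label{order}
For such an arc, let $s=\max_\chi\ord(y-(\chi\zeta)[u])$. Then $\ord f=\varphi(\nu,s)$, and for $0\le k\le g$
$$\min\big(\ord f,\ T_{k+1}(\nu)\big)=\min\big(e_k\ord f_k,\ T_{k+1}(\nu)\big).$$
\end{lem}

\begin{proof}
Choose $u$ so that the maximum is attained at $\chi=1$. Put $s_\chi=\ord(y-(\chi\zeta)[u])$. By (\ref{diff}) and the maximality of $s$, we have $s_\chi=\min(s,a_j)$ for $\chi\in G_{j-1}\setminus G_j$. Summing over $\chi$ gives the first formula.

The second is trivial for $k=g$, so let $k<g$. Put $s'_\chi=\ord(y-(\chi\zeta_k)[u])$. Then $e_k\ord f_k=\sum_\chi s'_\chi$, and $\min(s_\chi,a_{k+1})=\min(s'_\chi,a_{k+1})$. If $s<a_{k+1}$, then $s_\chi=s'_\chi$ for all $\chi$, so $\ord f=e_k\ord f_k$. Otherwise both of these numbers are at least $\sum_\chi\min(s_\chi,a_{k+1})=\varphi(\nu,a_{k+1})=T_{k+1}(\nu)$.
\end{proof}

For $0\le\beta\le1$ let $\psi_i(\beta)=\max_{s\ge0}\big(\beta\varphi(\eps_i,s)-s\big)$. The slopes of $\varphi$ in $s$ are the $e_j$. So $\psi_i$ vanishes on $[0,1/n]$, and for $1/e_{j-1}\le\beta\le1/e_j$ we have
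\begin{equation}\label{psi}
\psi_i(\beta)=\beta\,T_j(\eps_i)-\lambda_{j,i},\qquad\max_{s\ge0}\big(\beta\varphi(\nu,s)-s\big)=\sum_i\nu_i\psi_i(\beta).
\end{equation}
The functions $\psi_i$ are convex, and $\psi_i(1/e_j)=\mu_{j,i}$. \emph{Together they determine the characteristic exponents.} Indeed their break points are exactly $1/e_0,\dots,1/e_{g-1}$, and their constant terms give the $\lambda_{j,i}$.

\begin{lem}\label{mu}
Let $i$ be an index that is not free. Let $k$ be the first index with $\tau:=\lambda_{k,i}\ne0$. Then $n_k\tau\in\Z$, $\mu_{k,i}=(n_k-1)\tau$, and $\mu_{j,i}>1$ for $j>k$. We have $\mu_{k,i}<1$ only if $\tau=1/n_k$, and $\mu_{k,i}=1$ only if $\tau=1$ and $n_k=2$. In particular $\mu_{g,i}$ equals $0$ for free $i$, equals $1-1/n_g$ for simple $i$, and is at least $1$ for $i\in I$.
\end{lem}

\begin{proof}
We have $n_k\lambda_k\in L_{k-1}$, and the $i$-th coordinate is integral on $L_{k-1}$. So $n_k\tau\in\Z$. The recursion $\mu_j=n_j\mu_{j-1}+(n_j-1)\lambda_j$ gives $\mu_{k,i}=(n_k-1)\tau$, and $\mu_{j,i}\ge(2n_k-1)\tau>1$ for $j>k$. The rest follows.
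\end{proof}

\section{Jet schemes of quasi-ordinary hypersurfaces}

We keep the notation of section 3. For $\nu\in\{0,\dots,M\}^d$ and $1\le K\le M$, define the following subsets of $\Omega_m$:
$$D^\nu_m(K)=\{\ord x=\nu,\ \ord f\ge K\},\qquad W^\nu_m(K)=\{\ord x\ge\nu,\ \ord f\ge K\}.$$
Let $s$ be the solution of $\varphi(\nu,s)=K$, and let $j$ be such that $T_j(\nu)<K\le T_{j+1}(\nu)$. Then $a_j<s\le a_{j+1}$ and $s=K/e_j-\pa\nu{\mu_j}$. The vector $\nu$ is $K$-admissible if and only if $\nu\in N_j$, and in that case
$$\kappa(\nu,K)=|\nu|+\lceil s\rceil.$$

\begin{prop}\label{strata}
The set $D^\nu_m(K)$ is nonempty if and only if $\nu$ is $K$-admissible. It is then irreducible of codimension $\kappa(\nu,K)$.
\end{prop}

\begin{proof}
Every $m$-jet with $\ord x=\nu$ lifts to an arc with $\ord x=\nu$. By lemma \ref{order}, such an arc has $\ord f\ge K$ if and only if $\ord(y-\zeta[u])\ge s$ for some choice of $u$.

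Suppose that this holds and that $\nu\notin N_j$. The character $\chi(\alpha)=\exp(2\pi i\pa\nu\alpha)$ lies in $G_{k-1}\setminus G_k$ for some $k\le j$. The automorphism $t^{1/n}\mapsto e^{2\pi i/n}t^{1/n}$ fixes $y$ and sends $\zeta[u]$ to $(\chi\zeta)[u]$. So these two series agree to order at least $s$. By (\ref{diff}) their difference has order $a_k\le a_j<s$, a contradiction.

Now let $\nu\in N_j$. Then $\zeta_j[u]\in\C[[t]]$, and it differs from $\zeta[u]$ by terms of order at least $a_{j+1}\ge s$. The condition on $y$ becomes
\begin{equation}\label{disc}
y\equiv\zeta_j[u]\pmod{t^{\lceil s\rceil}}.
\end{equation}
Let $\widetilde D\subset\Omega_{2M}$ be the set where $\ord x=\nu$ and $\ord f\ge K$. It is open and dense in the preimage of $D^\nu_m(K)$, and this preimage is the product of $D^\nu_m(K)$ with an affine space. Take $u_i$ modulo $t^{2M+1-\nu_i}$ and $y$ modulo $t^{2M+1}$. Since $s\le M$, condition (\ref{disc}) makes sense for these truncations. The pairs $(u,y)$ satisfying it form a connected manifold, because each $u_i(0)$ ranges over $\C^*$ or a punctured disc. This manifold has dimension $\dim\Omega_{2M}-|\nu|-\lceil s\rceil$, and it maps onto $\widetilde D$ with finite fibres.
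\end{proof}

The set $W_m^\nu(K)$ is given by $|\nu|+K$ equations, and it usually has many components. The next proposition is the key step: the number of equations can be lowered to the codimension of the open stratum.

\begin{prop}\label{eq}
If $\nu$ is $K$-admissible, then $W^\nu_m(K)$ is the common zero set of $\kappa(\nu,K)$ holomorphic functions on $\Omega_m$.
\end{prop}

\begin{proof}
Write $T_k=T_k(\nu)$. For real $r\le M$, let $W(r)$ be the set where $\ord x\ge\nu$ and $\ord f\ge r$. A jet with $\ord x\ge\nu$ lifts to an arc with $\ord x=\nu'$ for some finite $\nu'\ge\nu$, and $T_{k+1}(\nu')\ge T_{k+1}$. By lemma \ref{order},
\begin{equation}\label{swap}
W(r)=\{\ord x\ge\nu,\ \ord f_k\ge r/e_k\}\qquad\text{for }r\le\min(M,T_{k+1}).
\end{equation}

The set $W(T_0)=W(0)$ is defined by $|\nu|$ equations. Let $k\le j$, and put $r_k=\min(K,T_{k+1})$. Since $\nu\in N_j$, the number $T_k/e_k=a_k+\pa\nu{\mu_k}$ is an integer. Apply (\ref{swap}) with $r=T_k$ and with $r=r_k$. It shows that $W(r_k)$ is cut out inside $W(T_k)$ by the coefficients of $t^l$ in $f_k$, for the integers $l$ with
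$$T_k/e_k\le l<r_k/e_k.$$
For $k<j$ we have $r_k=T_{k+1}$, and there are $(T_{k+1}-T_k)/e_k=a_{k+1}-a_k$ such coefficients. For $k=j$ we have $r_j=K$, and there are $\lceil K/e_j\rceil-a_j-\pa\nu{\mu_j}$ of them. The total number of equations is
$$|\nu|+a_j+\lceil K/e_j\rceil-a_j-\pa\nu{\mu_j}=\kappa(\nu,K).\qedhere$$
\end{proof}

Let $Y\subset Z$ be the preimage of a union of coordinate subspaces of $U$. For example $Y$ can be $Z$, the origin or, by theorem \ref{LG}, the singular locus. Let $S_Y$ be the set of $\nu\in\N^d$ such that the jets with $\ord x=\nu$ are centered on $Y$. Membership in $S_Y$ depends only on the support of $\nu$, and it is preserved when $\nu$ increases. Put
$$A_m^Y=\{\nu\in S_Y\cap\{0,\dots,M\}^d:\ \nu\text{ is $M$-admissible}\}.$$

\begin{theo}\label{main}
Let $Z$ be an irreducible quasi-ordinary hypersurface of dimension $d$. Let $m\ge0$ and $M=m+1$.

(i) For every $\gamma\in Z_m^Y$,
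$$\codim_\gamma Z^Y_m=\min\{\kappa(\nu,M):\ \nu\in A_m^Y,\ \nu\le\ord x(\gamma)\}.$$

(ii) The irreducible components of $Z^Y_m$ are the sets $C^\nu_m=\overline{D^\nu_m(M)}$, for the $\nu\in A^Y_m$ such that
$$\kappa(\nu',M)\ge\kappa(\nu,M)\qquad\text{for all }\nu'\in A^Y_m\text{ with }\nu'\le\nu.$$
They are pairwise distinct, and $C_m^\nu$ has codimension $\kappa(\nu,M)$.
\end{theo}

\begin{proof}
By proposition \ref{strata}, $Z^Y_m$ is the disjoint union of the irreducible sets $D^\nu_m(M)$ with $\nu\in A^Y_m$. For these $\nu$ we have $D_m^\nu(M)\subset W^\nu_m(M)\subset Z^Y_m$. A jet $\gamma\in Z_m^Y$ lies in $W^\nu_m(M)$ if and only if $\nu\le\ord x(\gamma)$. By proposition \ref{eq}, lemma \ref{krull} applies and gives both statements.
\end{proof}

\begin{cor}[Embedded Nash problem]\label{nash}
Consider the arcs in $\Omega$ that are centered on $Y$ and along which $f$ has order exactly $M$. The irreducible components of this set correspond bijectively to the $\nu$ of theorem \ref{main}(ii) that are not $(M+1)$-admissible or that satisfy $\kappa(\nu,M+1)>\kappa(\nu,M)$. The component of index $\nu$ has codimension $\kappa(\nu,M)$, and $x$ has order $\nu$ along its general arc.
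\end{cor}

\begin{proof}
This set of arcs is open in the cylinder over $Z^Y_m$. So its components come from the $C^\nu_m$ over which the general arc has $\ord f=M$. The general arc over $C^\nu_m$ has $\ord x=\nu$. It has $\ord f>M$ if and only if $D^\nu_{m+1}(M+1)$ is nonempty and has the same codimension as $D^\nu_m(M)$.
\end{proof}

\begin{ex}
Let $f=y^2-x_1x_2x_3^3$, $Y=\{0\}$ and $M=8$. Here $T_1(\nu)=\nu_1+\nu_2+3\nu_3$. If $T_1(\nu)\ge8$, then $\nu$ is admissible and $\kappa=|\nu|+4$. The other admissible vectors are $(2,1,1)$ and $(1,2,1)$, with $\kappa=9$. So $Z_7^{\{0\}}$ has three components. They have indices $(1,1,2)$, $(2,1,1)$, $(1,2,1)$ and codimensions $8,9,9$. The linear space $\{\ord x\ge(3,2,1),\ \ord y\ge4\}$ has codimension $10$ and is not a component.
\end{ex}

For a $K$-admissible $\nu$ and $0\le\beta\le1$, formula (\ref{psi}) gives
\begin{equation}\label{leg}
\beta K-\kappa(\nu,K)\le\sum_i\nu_i\big(\psi_i(\beta)-1\big).
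\end{equation}
Suppose that $\psi_i(\beta)>1$, with $1/e_{j-1}\le\beta\le1/e_j$. Then equality holds for $\nu=r\eps_i$ and $K=T_j(\nu)$, whenever $r$ is a positive multiple of $n$. Note that $K>r$ in this case. The log canonical threshold of $Z$ is $\min_m\codim Z_m/(m+1)$ by \cite{ELM}. It is therefore the largest $\beta\le1$ with $\psi_i(\beta)\le1$ for all $i$. This recovers the threshold computed in \cite{BGG}.

\subsection*{The topological type}

Assume now that $Z$ is singular, and let $\Sigma$ be its singular locus. Let $Y_1,\dots,Y_p$ be the components of $\Sigma$ of codimension one in $Z$. To a component $C$ of $Z^\Sigma_m$ we attach two sets of numbers.
\begin{itemize}
\item The \emph{contact} $o(C)\in\N^p$. Its $i$-th entry is the least order, along a general jet of $C$, of a function $h\in\mathcal O_{Z,0}$ whose zero set is $Y_i$.
\item The \emph{codimension sequence} $(c_l(C))_{0\le l\le m}$. Here $c_l(C)$ is the least codimension of a component of $Z^\Sigma_l$ that contains $\pi_{m,l}(C)$.
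\end{itemize}
These definitions do not involve a quasi-ordinary projection. To compute them we take $f$ normalized. By theorem \ref{LG} we may index the $Y_i$ by $I$, with $Y_i=Z\cap\{x_i=0\}$. Write $\nu_I$ for the restriction of $\nu$ to $I$, and $\sigma(\nu)$ for the sum of its simple entries. Then $\nu\in S_\Sigma$ if and only if $\nu_I\ne0$ or at least two simple entries of $\nu$ are nonzero.

\begin{prop}\label{stable}
Fix $o\in\N^I$. For large $m$, the components of $Z^\Sigma_m$ with contact $o$ are the $C^\nu_m$ for which $\nu\in N_g\cap S_\Sigma$, $\nu_I=o$, the free entries of $\nu$ vanish, and
$$\sigma(\nu)<n_g\ \text{ if }o\ne0,\qquad\sigma(\nu)=n_g\ \text{ if }o=0.$$
For each of them
\begin{equation}\label{cl}
c_l(C^\nu_m)=\min\{\kappa(\nu',l+1):\ \nu'\in A^\Sigma_l,\ \nu'\le\nu\}.
\end{equation}
\end{prop}

\begin{proof}
We first compute the contact. Let $h$ have zero set $Y_i$. Then $h(x,\zeta)=x_i^c\cdot\text{unit}$ with $c>0$. The exponent $c\eps_i$ is a sum of elements of $\N^d$ and of exponents of $\zeta$. If $c<1$, then $\zeta$ has an exponent $c'\eps_i$ with $0<c'<1$. This exponent is $\ge\lambda_1$, which contradicts the normalization. So $c\ge1$.

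Taking the product over the conjugates of $h(x,\zeta)$, we obtain a relation $h^n+\sum_{k\ge1}b_kx_i^kh^{n-k}=0$ on $Z$, with $b_k\in\C\{x\}$. On an $m$-jet of $Z$ it gives $\ord h\ge\min(\ord x_i,M/n)$. Since $h=x_i$ is allowed,
$$\min(\nu_i,M/n)\le o_i(C^\nu_m)\le\nu_i.$$
Thus for large $m$, a component $C_m^\nu$ has contact $o$ if and only if $\nu_I=o$.

Next we bound $\nu$. Put $b(\nu)=|\nu|-\pa\nu{\mu_g}$. By lemma \ref{mu},
\begin{equation}\label{b}
b(\nu)=\sum_{i\ \mathrm{free}}\nu_i+\frac{\sigma(\nu)}{n_g}-\sum_{i\in I}(\mu_{g,i}-1)\nu_i,\qquad\text{where }\mu_{g,i}\ge1\text{ for }i\in I.
\end{equation}
We have $\varphi(\nu,s)\le s+\pa\nu{\mu_g}$, so $\kappa(\nu,M)\ge M+b(\nu)$. On the other hand, $C^\nu_m$ lies in the subset of $Z_m^\Sigma$ where $x_i(0)=0$ for all $i$ in the support of $\nu$. That subset is defined by at most $M+d$ equations. So $b(\nu)\le d$ if $C_m^\nu$ is a component. For $\nu_I=o$, this leaves finitely many $\nu$, independently of $m$.

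For these $\nu$ and large $m$, a vector $\nu'\le\nu$ is $M$-admissible if and only if $\nu'\in N_g$. In that case $\kappa(\nu',M)=M+b(\nu')$. By theorem \ref{main}, $C_m^\nu$ is a component if and only if $\nu\in N_g\cap S_\Sigma$ and no $\nu'\le\nu$ in $N_g\cap S_\Sigma$ has $b(\nu')<b(\nu)$.

The lattice $N_g$ contains $\eps_i$ for free $i$. It contains a vector supported on the simple indices exactly when $n_g$ divides the sum of its entries. Subtracting such vectors from $\nu$ lowers $b$, and this shows that the stated conditions are necessary. Conversely, assume that they hold, and let $\nu'\le\nu$ lie in $N_g\cap S_\Sigma$. If $o\ne0$, then by (\ref{b}) the integer $b(\nu)-b(\nu')$ is at most $\sigma(\nu)/n_g<1$. If $o=0$, then $\sigma(\nu')$ is a positive multiple of $n_g$, so $\nu'=\nu$. The conditions are thus sufficient.

Formula (\ref{cl}) is theorem \ref{main}(i) at a general point of $\pi_{m,l}(C^\nu_m)$.
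\end{proof}

In particular, the number of components of $Z_m^\Sigma$ is bounded in $m$ if and only if $I=\emptyset$, that is, if and only if $Z$ is normal.

The right side of (\ref{cl}) does not depend on $m$. So, as $m\to\infty$, the codimension sequences of the components with contact $o$ stabilize to a finite list $\mathcal L(o)$ of infinite sequences, counted with multiplicity.

\begin{theo}\label{top}
Two singular irreducible quasi-ordinary hypersurface germs in $\C^{d+1}$ have the same embedded topological type if and only if the following two conditions hold.

(a) Their singular loci have the same number of components of each dimension.

(b) For a suitable numbering of the $Y_i$, they have the same lists $\mathcal L(o)$ for all $o\in\N^p$.
\end{theo}

\begin{proof}
By theorem \ref{LG}(i) and proposition \ref{stable}, the data in (a) and (b) depend only on the normalized characteristic exponents. By theorem \ref{LG}(ii), it remains to recover the functions $\psi_1,\dots,\psi_d$ from these data, up to order.

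\emph{Step 1. Two invariants of an index $i\in I$.} Let $k$ and $\tau$ be as in lemma \ref{mu}, and put
$$\theta_i=\max(0,\psi_i-1),\qquad\mathfrak m=e_{k-1}\min(1,\tau).$$
Let $r$ be a positive multiple of $n$, for instance a large factorial. By proposition \ref{stable}, $\mathcal L(r\eps_i)$ consists of a single sequence $(c_l^r)$, which comes from $\nu=r\eps_i$. In (\ref{cl}) only the vectors $r'\eps_i$ with $1\le r'\le r$ occur.

We have $c^r_l=2$ if and only if $\eps_i$ is $(l+1)$-admissible and the solution of $\varphi(\eps_i,s)=l+1$ satisfies $s\le1$. For $s\le\tau$ we have $\varphi(\eps_i,s)=e_{k-1}s$, and $\eps_i$ is admissible. For $\tau<s\le1$ it is not admissible, since $\eps_i\notin N_k$. Hence $c_l^r=2$ if and only if $l+1\le\mathfrak m$. This recovers the positive integer $\mathfrak m$.

By (\ref{leg}), $\sup_l\big(\beta(l+1)-c^r_l\big)\le r\theta_i(\beta)$. Equality holds when $\theta_i(\beta)>0$. In all cases the left side is at least $\beta-c_0^r=\beta-2$. Dividing by $r$ and letting $r\to\infty$ recovers $\theta_i$.

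\emph{Step 2. The pair $(\theta_i,\mathfrak m)$ determines $\psi_i$.} If $\theta_i=0$, then $\mu_{g,i}=1$. Lemma \ref{mu} gives $k=g$, $n_g=2$ and $\tau=1$, so $\psi_i=\max(0,2\beta-1)$.

Otherwise, let $j$ be the first index with $\mu_{j,i}>1$. By (\ref{psi}), the first nonzero linear piece of $\theta_i$ is $A\beta-\lambda-1$, where
$$\lambda=\lambda_{j,i},\qquad A=T_j(\eps_i)=e_{j-1}(\lambda+\mu_{j-1,i}).$$
So $A$ and $\lambda$ are known, and we only need $\psi_i$ on the interval where $\theta_i=0$. Lemma \ref{mu} leaves three cases.
$$\begin{array}{l|l|l}
\text{case}&A/\mathfrak m&\psi_i\text{ where }\theta_i=0\\\hline
j=k&\max(1,\lambda)&\max(0,\ A\beta-\lambda)\\
j=k+1,\ \tau=1/n_k&\lambda+1-\tau&\max(0,\ \mathfrak m\beta-\tau,\ A\beta-\lambda)\\
j=k+1,\ \tau=1,\ n_k=2&(\lambda+1)/2&\max(0,\ \mathfrak m\beta-1,\ A\beta-\lambda)
\end{array}$$
In the last two cases $\lambda\ge\tau$. If $\lambda=\tau$, then $A=\mathfrak m$ and both entries agree with those of the first row. If $\lambda>\tau$, then $A/\mathfrak m>\max(1,\lambda)$ in the second case and $A/\mathfrak m<\max(1,\lambda)$ in the third. Comparing $A/\mathfrak m$ with $\max(1,\lambda)$ therefore selects the correct formula. In the second case the ratio also gives $\tau$.

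\emph{Step 3. The other indices.} We have $\psi_i=0$ for free $i$, and $\psi_i=\max(0,\beta-1/n_g)$ for simple $i$. So we need $P$, and also $n_g$ when $P\ge1$. From (a) we know $\binom P2$.

Suppose that $I\ne\emptyset$. Some $i\in I$ has $\lambda_{1,i}\ne0$. So $1/n$ is the smallest break point of the $\psi_i$ with $i\in I$, and $n$ is known. By proposition \ref{stable}, a nonzero $o\in\N^I$ has $\mathcal L(o)\ne\emptyset$ if and only if $o\in N_g$ when $P=0$, and if and only if $o\in N_{g-1}$ when $P\ge1$. For the latter, note that $n_g\pa o{\lambda_g}\in\Z$ for $o\in N_{g-1}$, so that some $\sigma(\nu)<n_g$ makes $\pa\nu{\lambda_g}$ integral. These $o$ generate a subgroup of $\Z^I$ of index $n$ in the first case, and of index $n/n_g$ in the second. This index tells us whether $P\ge1$, and if so it gives $n_g$. Together with $\binom P2$ it gives $P$.

Suppose that $I=\emptyset$. Then $g=1$, and $P\ge2$ because $Z$ is singular. So $P$ is known. By proposition \ref{stable}, the list $\mathcal L(0)$ has $\binom{n+P-1}{n}-P$ members. This number is strictly increasing in $n$, so it gives $n=n_g$.
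\end{proof}

\section{Jet schemes of reducible and of non-degenerate hypersurfaces}

Let $F=f^1\cdots f^q$ be a quasi-ordinary polynomial with irreducible factors $f^b$ of degrees $d_b$, and let $Z=\{F=0\}$. For $b\ne c$, the resultant of $f^b$ and $f^c$ is $x^{\rho_{bc}}$ times a unit. We shrink $U$ so that the difference of any two roots of $F$ is a monomial times a nowhere vanishing unit. The next inequality is a version of P\l oski's strong triangle inequality for plane branches \cite{P}.

\begin{lem}\label{tri}
Along an arc with $\ord x=\nu$, we have for $c\ne b$
$$\ord f^c\ge\frac1{d_b}\min\big(d_c\ord f^b,\ \pa\nu{\rho_{bc}}\big).$$
Equality holds if some root of $F$ nearest to $y(t)$ is a root of $f^b$.
\end{lem}

\begin{proof}
Let $\xi$ be a root of $f^b$ nearest to $y(t)$, and let $s=\ord(y-\xi)$. Let $p_c(r)$ be the proportion of the roots $\eta$ of $f^c$ with $\ord(\eta-\xi)\ge r$. Then $\ord f^c\ge d_c\int_0^sp_c$. Equality holds if $c=b$, or if $\xi$ is nearest among all the roots of $F$.

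The Galois group of $F$ permutes the classes of the equivalence relation $\ord(\eta-\eta')\ge r$, and it is transitive on the roots of each factor. So $p_c(r)$ is either $p_b(r)$ or $0$. Since $p_c$ is nonincreasing, $\int_0^sp_c=\min\big(\int_0^sp_b,\int_0^\infty p_c\big)$. The two integrals on the right are $\ord f^b/d_b$ and $\pa\nu{\rho_{bc}}/(d_bd_c)$.
\end{proof}

Let $K_b(\nu)\le M$ be the least positive integer $K$ with
$$K+\frac1{d_b}\sum_{c\ne b}\min\big(d_cK,\pa\nu{\rho_{bc}}\big)\ge M.$$
Let $Y$ and $S_Y$ be as in section 4. Consider the pairs $(b,\nu)$ such that $\nu\in S_Y\cap\{0,\dots,M\}^d$ is $K_b(\nu)$-admissible for $f^b$. Write $D_{b,\nu}$, $W_{b,\nu}$ and $\kappa_{b,\nu}$ for $D^\nu_m(K)$, $W^\nu_m(K)$ and $\kappa(\nu,K)$, formed with $f^b$ and $K=K_b(\nu)$.

\begin{theo}
For $\gamma\in Z^Y_m$,
$$\codim_\gamma Z^Y_m=\min\{\kappa_{b,\nu}:\ \nu\le\ord x(\gamma),\ \ord f^b(\gamma)\ge K_b(\nu)\}.$$
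The irreducible components of $Z_m^Y$ are the sets $\overline{D_{b,\nu}}$ such that this minimum equals $\kappa_{b,\nu}$ at a general point of $D_{b,\nu}$. A component may come from several $b$.
\end{theo}

\begin{proof}
The equality case of lemma \ref{tri} shows that the $D_{b,\nu}$ cover $Z^Y_m$. The inequality, whose right side is nondecreasing in $\nu$ and in $\ord f^b$, shows that $W_{b,\nu}\subset Z_m^Y$. Now apply propositions \ref{strata} and \ref{eq} and lemma \ref{krull}.
\end{proof}

Finally, let $f\in\C\{x_1,\dots,x_N\}$ be nonzero with $f(0)=0$, and let $Z=\{f=0\}$. For $w\in\Z^N_{>0}$, let $w(f)$ be the weighted order of $f$ and $f_w$ its initial form. Assume that $f$ is \emph{Newton non-degenerate}: for every such $w$, the differential of $f_w$ is nonzero at each zero of $f_w$ in $(\C^*)^N$. For $w\in\{1,\dots,M\}^N$ put
$$\kappa_m(w)=|w|+\max\big(0,M-w(f)\big),\qquad D_m^w=Z_m\cap\{\ord x=w\}.$$
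Strata of this kind are used in \cite{LN} to study the cohomology of contact loci.

\begin{theo}
The codimension of $Z_m^{\{0\}}$ at $\gamma$ is the least value of $\kappa_m(w)$ for $(1,\dots,1)\le w\le\ord x(\gamma)$. The irreducible components of $Z_m^{\{0\}}$ are the closures of the connected components of $D^w_m$, for the $w$ such that $\kappa_m(w')\ge\kappa_m(w)$ for all positive $w'\le w$. Such a $w$ gives one component if $w(f)\ge M$. Otherwise it gives one component for each irreducible component of $\{f_w=0\}\cap(\C^*)^N$.
\end{theo}

\begin{proof}
On the set $\{\ord x\ge w\}$ we have $\ord f\ge\min(M,w(f))$. So $Z_m\cap\{\ord x\ge w\}$ is defined by $\kappa_m(w)$ equations, whether or not $D_m^w$ is empty.

If $w(f)\ge M$, then $D^w_m$ is the product of a torus and an affine space, of codimension $|w|$. If $w(f)<M$, write $x_i=t^{w_i}\sum_lu_i^{(l)}t^l$. The coefficient of $t^{w(f)}$ in $f$ is $f_w(u^{(0)})$. For $l\ge1$, the coefficient of $t^{w(f)+l}$ is $\sum_i\partial_if_w(u^{(0)})u_i^{(l)}$ plus a function of the $u^{(l')}$ with $l'<l$. The variables with $w_i=M$ do not occur. By non-degeneracy, $D^w_m$ is an iterated affine bundle over the smooth hypersurface $\{f_w=0\}$ in the torus of the other variables. Its connected components are irreducible of codimension $\kappa_m(w)$.

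Lemma \ref{krull} now gives the statement with the minima taken over the $w$ such that $D_m^w\neq\emptyset$. By Krull's theorem and the first paragraph, allowing the other $w$ does not change these minima.
\end{proof}

\end{document}
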